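\documentclass[12pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\usepackage{amssymb}
\usepackage{fullpage}

\title[Four-term progressions of fractional powers]{Four-term progressions of fractional powers beyond the squares}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\section{Introduction}

By a classical theorem of Fermat and Euler, no four distinct squares form an arithmetic progression. Darmon and Merel \cite{DaMe97} proved that for an integer exponent $c \ge 3$, not even three distinct positive $c$th powers do. Fractional powers behave differently. For real $c > 1$, let
\[
  \mathcal S_c = \big\{ [m^c] : m = 1, 2, \dots \big\},
\]
where $[\theta]$ is the integer part of $\theta$. Frantzikinakis and Wierdl \cite{FrWi09} showed that $\mathcal S_c$ contains arbitrarily long arithmetic progressions when $1 < c < 2$. (All progressions in this paper are non-constant.) Saito and Yoshida \cite{SaYo19} extended this to subsets of positive relative density, and they asked whether $2$ is the supremum of the exponents for which arbitrarily long progressions occur.

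Much less is known once $\mathcal S_c$ is thinner than the squares. Matsusaka and Saito \cite{MaSa21} proved that every interval in $(2, \infty)$ contains a set of exponents $c$, of positive Hausdorff dimension, for which $\mathcal S_c$ has infinitely many progressions of length three. In the opposite direction, Saito \cite{Sait26} showed that there are only finitely many such progressions for almost every $c > 10$. Progressions of length four correspond to solutions of the system
\begin{equation}\label{i.1}
  [m_i^c] = n + id \qquad (i = 0, 1, 2, 3)
\end{equation}
in positive integers. Some numerical examples appear in \cite{SaYo19}, but to our knowledge it has remained open whether \eqref{i.1} has infinitely many solutions for even one exponent $c > 2$. We show that it does.

\begin{theorem}\label{th1}
  Let $\mathcal E$ be the set of exponents $c \in \big( 2, \frac 83 \big)$ for which $\mathcal S_c$ contains infinitely many arithmetic progressions of length four. Then $\mathcal E$ contains a dense $G_\delta$ subset of $\big( 2, \frac 83 \big)$, and it meets every open subinterval of $\big( 2, \frac 83 \big)$ in a set of positive Hausdorff dimension.

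  The same is true if progressions are replaced by sets $\{ n + s_0d, \dots, n + s_3d \}$ with $n, d \in \mathbb N$, where $0 = s_0 < s_1 < s_2 < s_3$ are any fixed integers.
\end{theorem}

In particular, for a residual set of exponents in $\big( 2, \frac 83 \big)$, the set $\mathcal S_c$ contains infinitely many homothetic copies of every set of four integers.

A progression of length three is defined by one equation, which can be solved for $c$; this is the approach of \cite{MaSa21}. For length four, a second equation remains. It requires a rational point of height $X$ to lie within about $X^{-c}$ of a certain transcendental surface in projective $3$-space. General existence theorems for rational points near hypersurfaces, such as that of Beresnevich \cite{Bere12}, stop at distance $X^{-2}$. We solve the remaining equation for one unknown and ask when the result is very close to an integer. The passage from integer parts to Diophantine approximation is a known device; see Kumchev \cite{Kumc09} for its use in a binary additive problem. To reach the accuracy we need, we work near the trivial solutions $m_0 = m_1 = m_2 = m_3$, where the surface has rational Taylor coefficients, and construct polynomial families with a high order of contact. For polynomial families of near-solutions to algebraic equations, see Elkies \cite{Elki00}.

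Our second theorem concerns long progressions. Let $L_c(N)$ be the greatest length of a progression in $\mathcal S_c \cap [1, N]$. When $1 < c < 2$, the usual local linearization of $m^c$ gives
\begin{equation}\label{i.2}
  L_c(N) \gg N^{1/c - 1/2};
\end{equation}
we recall the argument in \S\ref{s5}. Using the classical method of finite differences, we show that the growth of $L_c(N)$ changes abruptly at $c = 2$.

\begin{theorem}\label{th2}
  For every real $c > 2$ and all $N \ge 2$, one has $L_c(N) \ll_c \log N$.
\end{theorem}

The question of Saito and Yoshida amounts to asking whether $L_c(N)$ is bounded for every $c > 2$, and this remains open. We also do not claim that the endpoint $\frac 83$ is sharp. A heuristic count of quadruples suggests that Theorem \ref{th1} holds on the interval $(2, 4)$.

\medskip

\noindent
\textbf{Notation.} The symbols $O$ and $\ll$ have their usual meaning, and $A \asymp B$ means that $A$ and $B$ are positive and of the same order. The distance from $\theta$ to $\mathbb Z$ is denoted by $\| \theta \|$. In \S\S\ref{s2}--\ref{s4}, the integers $0 = s_0 < s_1 < s_2 < s_3$ are fixed and all constants may depend on them. Arithmetic progressions are the case $s_i = i$.

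\section{Proof of Theorem \ref{th1}: initial stage}
\label{s2}

For $\mathbf x = (x_0, \dots, x_3) \in \mathbb R^4$, define the divided differences $\Delta_0\mathbf x, \dots, \Delta_3\mathbf x$ by Newton's formula
\begin{equation}\label{2.1}
  x_i = \Delta_0\mathbf x + s_i\Delta_1\mathbf x + s_i(s_i - s_1)\Delta_2\mathbf x + s_i(s_i - s_1)(s_i - s_2)\Delta_3\mathbf x.
\end{equation}
Each $\Delta_j$ is a linear form with rational coefficients. If $\tau > 0$ and $x_i = h(s_i\tau)$ for a smooth function $h$, the mean value theorem for divided differences gives
\begin{equation}\label{2.2}
  \Delta_j\mathbf x = \tau^j h^{(j)}(\xi_j)/j! \qquad \text{for some } \xi_j \in [0, s_3\tau].
\end{equation}
The following lemma removes the integer parts from the problem. It is important that the error $\sigma$ in \eqref{2.4} is the same for all four values of $i$.

\begin{lemma}\label{l1}
  Fix $\varepsilon \in \big( 0, \frac 12 \big)$ and $K \ge 1$, and let $\tau > 0$ be sufficiently small in terms of $\varepsilon$ and $K$. Suppose that the real numbers $\gamma, \sigma, X$ satisfy
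  \begin{equation}\label{2.3}
    \tfrac 13 \le \gamma \le \tfrac 23, \qquad |\sigma| \le K\tau^5, \qquad X \ge \tau^{-2}, \qquad X^{1/\gamma} \le \tau^{\varepsilon - 8},
  \end{equation}
  and that
  \begin{equation}\label{2.4}
    m_i = X\big( (1 + s_i\tau)^{\gamma} + \sigma \big) \qquad (i = 0, 1, 2, 3)
  \end{equation}
  are integers. Then there are integers $n \ge 1$ and $d \ge \tau^{-1}$, and a closed interval $\mathbf J \subset [\gamma^{-1} - \tau, \gamma^{-1} + \tau]$ of length $\tau^8$, such that
  \[
    [m_i^c] = n + s_id \qquad (i = 0, 1, 2, 3; \ c \in \mathbf J).
  \]
\end{lemma}

\begin{proof}
  The implied constants in this proof may depend on $K$. Put $\beta = 1/\gamma$ and $Y = X^{\beta}\log X$. By \eqref{2.3}, we have $\log X \asymp \log(1/\tau)$ and
  \begin{equation}\label{2.5}
    \tau^{-3} \le X^{\beta} \le Y \le \tau^{\varepsilon/2 - 8}.
  \end{equation}
  We consider only exponents with $|c - \beta| \le \tau$, so that $X^c \asymp X^{\beta}$. Write
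  \[
    h_c(z) = \big( (1 + z)^{\gamma} + \sigma \big)^c, \qquad G_j(c) = \Delta_j(m_0^c, \dots, m_3^c).
  \]
  Then $m_i^c = X^ch_c(s_i\tau)$. The function $h_c(z)$ is smooth in $(z, \gamma, \sigma, c)$, and it equals $(1 + z)^{\gamma c}$ when $\sigma = 0$. Hence, for $0 \le z \le s_3\tau$,
  \begin{gather}
    h_c(z) = 1 + O(\tau), \qquad h_c'(z) = 1 + O(\tau), \label{2.6}\\
    h_c''(z) = \gamma c(\gamma c - 1)(1 + z)^{\gamma c - 2} + O(\tau^5), \qquad h_c'''(z) \ll |c - \beta| + \tau^5. \label{2.7}
  \end{gather}
  On applying \eqref{2.2} to $\partial h_c/\partial c$, we find that $G_j'(c) = G_j(c)\log X + O(X^c\tau^j)$. Together with \eqref{2.2}, \eqref{2.6} and \eqref{2.7}, this yields
  \begin{equation}\label{2.8}
    G_0'(c) \asymp Y, \qquad G_1'(c) \asymp Y\tau, \qquad G_2'(c) \ll Y\tau^2, \qquad G_3'(c) \ll Y\tau^3.
  \end{equation}

  We now adjust the exponent three times. By \eqref{2.2} and \eqref{2.7}, $G_2$ takes opposite signs at the points $\beta \pm K_1\tau^5$ if $K_1$ is a large enough constant. Thus there is a number $c_0 = \beta + O(\tau^5)$ with
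  \[
    G_2(c_0) = 0, \qquad G_3(c_0) \ll X^{\beta}\tau^8 \le \tau^{\varepsilon}.
  \]
  Let $\ell = Y^{-1}\tau^{-3/2}$. By \eqref{2.5}, $\ell \le \tau^{3/2}$, so \eqref{2.8} holds on $[c_0, c_0 + \ell]$ and gives
  \begin{equation}\label{2.9}
    G_2(c) \ll \tau^{1/2}, \quad G_3(c) \ll \tau^{\varepsilon} \qquad (c_0 \le c \le c_0 + \ell).
  \end{equation}

  Next, $G_1$ increases by $\gg \tau^{-1/2}$ on $[c_0, c_0 + \ell/2]$. This interval therefore contains a point $c_1$ at which $d = G_1(c_1)$ is an integer. We have $d \asymp X^{\beta}\tau \ge \tau^{-2}$, whence $d \ge \tau^{-1}$.

  Finally, on the interval $[c_1, c_1 + \tau\ell]$ we have $G_1(c) = d + O(\tau^{1/2})$, while $G_0$ increases by $\gg \tau^{-1/2}$. Hence there are a positive integer $n$ and a closed subinterval of length $\gg Y^{-1}$ on which $n + \frac 13 \le G_0(c) \le n + \frac 23$. By \eqref{2.5}, this subinterval contains a closed interval $\mathbf J$ of length $\tau^8$. For $c \in \mathbf J$, we deduce from \eqref{2.1} and \eqref{2.9} that
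  \[
    m_i^c = G_0(c) + s_id + O(\tau^{\varepsilon}).
  \]
  When $\tau$ is small, the right side lies strictly between $n + s_id$ and $n + s_id + 1$.
\end{proof}

It remains to find integers of the form \eqref{2.4}. We shall do so with $X$ only slightly larger than $\tau^{-3}$. The last condition in \eqref{2.3} then accounts for the restriction $c < \frac 83$.

\section{Approximation by polynomials}
\label{s3}

Throughout this section and the next, we write
\[
  \mathbf I = \big[ \tfrac {26}{15}, 2 \big], \qquad C(v) = \frac {3v - 2}{3v - 4}.
\]
The function $C$ is decreasing and maps $\mathbf I$ onto $\big[ 2, \frac 83 \big]$. Let $\mathcal K$ be the ring of rational functions in $\mathbb Q(v)$ that have no pole in $\mathbf I$. An element of $\mathcal K$ with no zero in $\mathbf I$ is a unit.

We begin by expressing the first coordinate of a vector $\big( A(1 + s_i\tau)^{\gamma} \big)_{0 \le i \le 3}$ in terms of its three higher divided differences.

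\begin{lemma}\label{l2}
  There are real-analytic functions $\tau(u, v)$, $\gamma(u, v)$ and $\Phi(u, v)$, defined on an open rectangle containing $\{ 0 \} \times \mathbf I$, with the following properties.
  \begin{enumerate}
    \item [i)] One has $\tau(u, v) \asymp u$ for $u > 0$, and
    \[
      \gamma(0, v) = \frac 1{C(v)}, \qquad \Phi(0, v) = \frac {v^2}{3v - 4}.
    \]
    \item [ii)] Every partial derivative of $\Phi$, of any order, restricts on $u = 0$ to an element of $\mathcal K$.
    \item [iii)] Suppose that $t > 0$ and that $(1/t, v)$ lies in the rectangle. Evaluate $\tau, \gamma, \Phi$ at this point and put $x_i = t^3\Phi \cdot (1 + s_i\tau)^{\gamma}$. Then
    \[
      \Delta_0\mathbf x = t^3\Phi, \qquad \Delta_1\mathbf x = vt^2, \qquad \Delta_2\mathbf x = -t, \qquad \Delta_3\mathbf x = 1.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  At first we treat $\tau$ and $\gamma$ as independent variables, with $|\tau| < 1/s_3$. The number $\Delta_j(s_0^l, \dots, s_3^l)$ is rational; it vanishes when $l < j$ and equals $1$ when $l = j$. Hence, by the binomial series,
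  \[
    \Delta_j\big( (1 + s_0\tau)^{\gamma}, \dots, (1 + s_3\tau)^{\gamma} \big) = \tau^jB_j(\tau, \gamma),
  \]
  where $B_j$ is analytic, $B_j(0, \gamma) = \binom {\gamma}j$, and all coefficients of $B_j$ as a power series in $\tau$ belong to $\mathbb Q[\gamma]$. Near the segment $\Sigma = \{ 0 \} \times \big[ \frac 38, \frac 12 \big]$, define
  \begin{equation}\label{3.1}
    u = -\frac {\tau B_3}{B_2}, \qquad v = \frac {B_1B_3}{B_2^2}, \qquad \Phi = -\frac {B_3^2}{B_2^3}.
  \end{equation}
  When $\tau = 0$, we have $u = \partial u/\partial\gamma = 0$ and
  \[
    \frac {\partial u}{\partial\tau} = \frac {2 - \gamma}3, \qquad v = \frac {2(2 - \gamma)}{3(1 - \gamma)}, \qquad
    \frac {\partial v}{\partial\gamma} = \frac 2{3(1 - \gamma)^2}, \qquad \Phi = \frac {2(2 - \gamma)^2}{9\gamma(1 - \gamma)}.
  \]
  Thus the map $(\tau, \gamma) \mapsto (u, v)$ has non-zero Jacobian on the compact set $\Sigma$ and takes it bijectively onto $\{ 0 \} \times \mathbf I$. It therefore has an analytic inverse on a neighborhood of $\{ 0 \} \times \mathbf I$, and we may regard $\tau, \gamma, \Phi$ as functions of $(u, v)$. Since $3v - 4 = 2\gamma/(1 - \gamma)$ when $\tau = 0$, the formulas above give i), provided that the rectangle is small enough.

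  To prove ii), let $\mathcal R$ be the set of functions of $(\tau, \gamma)$ that are analytic near $\Sigma$ and that, together with all their partial derivatives, restrict on $\tau = 0$ to elements of $\mathbb Q(\gamma)$. This set is a ring. It is closed under differentiation and under division by members that have no zero on $\Sigma$, and it contains the three functions in \eqref{3.1}. Inverting the Jacobian matrix, we see that $\partial/\partial u$ and $\partial/\partial v$ are linear combinations of $\partial/\partial\tau$ and $\partial/\partial\gamma$ with coefficients in $\mathcal R$. Hence every derivative of $\Phi$ with respect to $u$ and $v$ lies in $\mathcal R$. As $\gamma(0, v) \in \mathbb Q(v)$, its restriction to $u = 0$ belongs to $\mathbb Q(v)$. The restriction is continuous on $\mathbf I$, so it belongs to $\mathcal K$.

  As for iii), we have $\Delta_0\mathbf x = x_0 = t^3\Phi$ and $\Delta_j\mathbf x = t^3\Phi\tau^jB_j$. The relation $u = 1/t$ means that $t\tau = -B_2/B_3$, and so $\Delta_3\mathbf x = (t\tau)^3\Phi B_3 = 1$. The other two values follow from the identities
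  \[
    \Delta_3\mathbf x = -u\,\Delta_2\mathbf x, \qquad \Delta_1\mathbf x \cdot \Delta_3\mathbf x = v\,(\Delta_2\mathbf x)^2,
  \]
  which are immediate from \eqref{3.1}.
\end{proof}

In Lemma \ref{l2} we are free to take $t$ and $vt^2$ integral, and the problem is then to bring $t^3\Phi$ close to an integer. The next lemma does this, up to a common denominator, with an error $O(t^{-2})$.

\begin{lemma}\label{l3}
  There are an integer $r$ and polynomials $T, W \in \mathcal K[y]$ with the following property. Uniformly for $v \in \mathbf I$ and all sufficiently large $y$, the number $t = T(v, y)$ satisfies $t \asymp y^2$ and
  \begin{equation}\label{3.2}
    t^3\Phi\Big( \frac 1t, \, v + \frac rt + \frac y{t^2} \Big) = W(v, y) + O\big( y^{-4} \big).
  \end{equation}
\end{lemma}

\begin{proof}
  For an integer $r$, let $\phi_{\mu\nu}$ be the coefficient of $u^{\mu}w^{\nu}$ in the Taylor expansion of $\Phi(u, v + ru + w)$ at $u = w = 0$. That is,
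  \[
    \phi_{\mu\nu} = \frac 1{\mu!\,\nu!} \Big( \frac {\partial}{\partial u} + r\frac {\partial}{\partial v} \Big)^{\mu}
    \Big( \frac {\partial}{\partial v} \Big)^{\nu}\Phi \, \bigg|_{u = 0}.
  \]
  By Lemma \ref{l2}, this is a polynomial in $r$ of degree at most $\mu$ with coefficients in $\mathcal K$. The coefficient of $r^{\mu}$ is $\binom {\mu + \nu}{\mu}f_{\mu + \nu}$, where
  \[
    f_l = \frac 1{l!}\frac {d^l}{dv^l}\Big( \frac {v^2}{3v - 4} \Big), \qquad \text{so that} \qquad
    f_l = \frac {16\,(-3)^l}{9\,(3v - 4)^{l + 1}} \quad (l \ge 2).
  \]
  In particular, on $\mathbf I$ we have $\phi_{02} = f_2 > 0$, $\phi_{03} = f_3 < 0$ and $f_2f_4 = f_3^2$. Define
  \begin{equation}\label{3.3}
    k = \frac {\phi_{12}\phi_{21} - \phi_{02}\phi_{31}}{\phi_{03}}.
  \end{equation}
  Uniformly for $v \in \mathbf I$ and $r \ne 0$,
  \[
    k = \frac {9f_3^2 - 4f_2f_4}{f_3}\,r^3 + O(r^2) = 5f_3r^3 + O(r^2).
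  \]
  We may therefore fix a negative integer $r$ for which $k > 0$ throughout $\mathbf I$. Then $k$ and $\phi_{02}$ are units of $\mathcal K$. We define $t = T(v, y)$ by
  \begin{equation}\label{3.4}
    kt = \phi_{02}y^2 + \phi_{21}y + \phi_{40} + \frac {k\phi_{12}}{\phi_{02}}.
  \end{equation}
  Clearly $T \in \mathcal K[y]$, and $t \asymp y^2$ for large $y$.

  We now apply Taylor's formula with $u = t^{-1} \asymp y^{-2}$ and $w = yt^{-2} \asymp y^{-3}$. The remainder after the terms of total degree four is $O(y^{-10})$, and so is each monomial $u^{\mu}w^{\nu}$ with $2\mu + 3\nu \ge 10$. Consequently, the left side of \eqref{3.2} equals
  \[
    \sum_{2\mu + 3\nu \le 9} \phi_{\mu\nu}\,y^{\nu}t^{3 - \mu - 2\nu} + O\big( y^{-4} \big).
  \]
  The terms with $\mu + 2\nu \le 3$ add up to a polynomial $W_0 \in \mathcal K[y]$. There are six other terms, and their sum is $R_1 + R_2 + R_3$, where
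  \[
    R_1 = \frac {\phi_{02}y^2 + \phi_{21}y + \phi_{40}}t, \qquad
    R_2 = \frac {\phi_{12}y^2 + \phi_{31}y}{t^2}, \qquad
    R_3 = \frac {\phi_{03}y^3}{t^3}.
  \]
  We evaluate $R_1$ directly from \eqref{3.4}. In $R_2$ and $R_3$, we use its consequence $\phi_{02}y^2 = kt - \phi_{21}y + O(1)$. This gives
  \begin{align*}
    R_1 &= k - \frac {k\phi_{12}}{\phi_{02}} \cdot \frac 1t, \\
    R_2 &= \frac {k\phi_{12}}{\phi_{02}} \cdot \frac 1t
      + \frac {\phi_{02}\phi_{31} - \phi_{12}\phi_{21}}{\phi_{02}} \cdot \frac y{t^2} + O\big( y^{-4} \big), \\
    R_3 &= \frac {k\phi_{03}}{\phi_{02}} \cdot \frac y{t^2} + O\big( y^{-4} \big).
  \end{align*}
  When these are added, the terms in $1/t$ cancel, and by \eqref{3.3} so do the terms in $y/t^2$. Thus \eqref{3.2} holds with $W = W_0 + k$.
\end{proof}

The last lemma of this section puts the result in the form required by Lemma \ref{l1}.

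\begin{lemma}\label{l4}
  There are polynomials $P_0, \dots, P_3 \in \mathbb Z[v, y]$ with the following property. For every $v \in \mathbf I$ and all sufficiently large $y$, there are real numbers $A, \tau, \gamma, \sigma$ such that
  \[
    P_i(v, y) = A\big( (1 + s_i\tau)^{\gamma} + \sigma \big) \qquad (i = 0, 1, 2, 3)
  \]
  and
  \begin{equation}\label{3.5}
    A \asymp y^6, \qquad \tau \asymp y^{-2}, \qquad \gamma^{-1} = C(v) + O\big( y^{-2} \big), \qquad \sigma \ll \tau^5.
  \end{equation}
  The implied constants and the lower bound on $y$ are independent of $v$.
\end{lemma}

\begin{proof}
  Let $r$, $t$ and $W$ be as in Lemma \ref{l3}. For large $y$, the point
  \[
    \big( t^{-1}, \, v + rt^{-1} + yt^{-2} \big)
  \]
  is within $O(y^{-2})$ of $(0, v)$, and so it lies in the rectangle of Lemma \ref{l2}. Evaluate $\tau, \gamma, \Phi$ at this point and put $A_0 = t^3\Phi$. By part i) of that lemma, $A_0 \asymp y^6$, and $\tau$ and $\gamma$ satisfy \eqref{3.5}. By part iii), the vector with coordinates $A_0(1 + s_i\tau)^{\gamma}$ has divided differences
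  \[
    A_0, \qquad vt^2 + rt + y, \qquad -t, \qquad 1.
  \]
  Set $\sigma = (W - A_0)/A_0$. By \eqref{3.2}, $\sigma \ll y^{-10} \ll \tau^5$. From \eqref{2.1}, we obtain
  \[
    A_0\big( (1 + s_i\tau)^{\gamma} + \sigma \big) = W + s_i(vt^2 + rt + y) - s_i(s_i - s_1)t + s_i(s_i - s_1)(s_i - s_2).
  \]
  The four right sides belong to $\mathcal K[y]$. Their coefficients have a common denominator $D \in \mathbb Z[v]$ that is positive on $\mathbf I$. Multiplying by $D(v)$, we obtain the lemma with $A = D(v)A_0$.
\end{proof}

\section{Proof of Theorem \ref{th1}: conclusion}
\label{s4}

Let $\mathbf E_0$ be a closed subinterval of $\big( 2, \frac 83 \big)$ of positive length, and choose $\varepsilon > 0$ so that $\mathbf E_0 \subset \big( 2, \frac 83 - 2\varepsilon \big]$. Let $B \ge 1$ be an integer that bounds the degrees in $v$ of the polynomials $P_i$ of Lemma \ref{l4}. Fix an integer $L \ge \max(2, B/\varepsilon)$ and put $\kappa = 16L + 1$.

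Suppose that $q$ is a large integer and that $a$ is an integer with $a/q \in \mathbf I$ and $C(a/q) \in \mathbf E_0$. We apply Lemma \ref{l4} with $v = a/q$ and $y = q^L$. The numbers
\[
  m_i = q^BP_i\big( a/q, q^L \big) \qquad (i = 0, 1, 2, 3)
\]
are integers of the form \eqref{2.4}, with $X = q^BA \asymp q^By^6$ and $\tau \asymp y^{-2}$. By \eqref{3.5}, the first three conditions in \eqref{2.3} hold for large $q$, with a constant $K$ independent of $a$ and $q$. Moreover, $\gamma^{-1} \le \frac 83 - \varepsilon$ and $q^B \le y^{\varepsilon}$, so
\[
  X^{1/\gamma} \ll q^{3B}y^{16 - 6\varepsilon} \le y^{16 - 3\varepsilon}.
\]
Since $\tau^{\varepsilon - 8} \asymp y^{16 - 2\varepsilon}$, the fourth condition holds for large $q$ as well.

Hence Lemma \ref{l1} applies. For large $q$ we have $\tau^8 \ge q^{-\kappa}$ and $\tau^{-1} \ge q$, and the interval provided by that lemma lies within $O(q^{-2L})$ of $C(a/q)$. After shortening it, we obtain a closed interval $\mathbf J(a, q)$ such that:
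\begin{itemize}
  \item [i)] $\mathbf J(a, q)$ has length $q^{-\kappa}$, and all its points are within $q^{-2}$ of $C(a/q)$;
  \item [ii)] there are integers $n \ge 1$ and $d \ge q$ with $\{ n + s_0d, \dots, n + s_3d \} \subset \mathcal S_c$ for every $c \in \mathbf J(a, q)$.
\end{itemize}
On $\mathbf I$ we have $\frac 32 \le |C'(v)| \le 5$. It follows from i) that, for large $q$, the intervals $\mathbf J(a, q)$ with different values of $a$ are at least $1/q$ apart. It also follows that a given subinterval of $\mathbf E_0$ of length $\lambda > 0$ contains at least $\lambda q/6$ of them, once $q$ is large in terms of $\lambda$.

For $Q \in \mathbb N$, let $\mathcal U_Q$ be the interior of the set of $c \in \big( 2, \frac 83 \big)$ for which $\mathcal S_c$ contains a set $\{ n + s_0d, \dots, n + s_3d \}$ with $d \ge Q$. We have just shown that $\mathcal U_Q$ meets $\mathbf E_0$. As $\mathbf E_0$ was arbitrary, $\mathcal U_Q$ is dense in $\big( 2, \frac 83 \big)$. By Baire's theorem, $\bigcap_Q \mathcal U_Q$ is a dense $G_\delta$ set. For each of its elements $c$, the set $\mathcal S_c$ contains infinitely many sets of the required form.

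For the assertion about dimension, we construct a Cantor set, as in \cite{MaSa21}. We use the following result \cite[Example 4.6]{Falc03}. Let $\mathbf E_0 \supset \mathbf E_1 \supset \cdots$ be finite unions of disjoint closed intervals whose maximal length tends to $0$. Suppose that each interval of $\mathbf E_{j - 1}$ contains at least $M_j \ge 2$ intervals of $\mathbf E_j$, separated by gaps of length at least $\delta_j$, where $0 < \delta_{j + 1} < \delta_j$. Then
\begin{equation}\label{4.1}
  \dim_{\mathrm H} \bigcap_{j} \mathbf E_j \ge \liminf_{j \to \infty} \frac {\log(M_1 \cdots M_{j - 1})}{-\log(M_j\delta_j)}.
\end{equation}

Choose integers $q_1 < q_2 < \cdots$, with $q_1$ large and each $q_j$ large in terms of $q_{j - 1}$; in particular, require that $q_j \ge q_{j - 1}^{\,j}$. Let $\mathbf E_j$ be the union of those intervals $\mathbf J(a, q_j)$ that are contained in $\mathbf E_{j - 1}$. By the remarks following i) and ii), we may take
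\[
  \delta_j = q_j^{-1}, \qquad M_1 = 2, \qquad M_j = \big[ \tfrac 16 q_jq_{j - 1}^{-\kappa} \big] \quad (j \ge 2).
\]
Then
\[
  \log M_{j - 1} = (1 + o(1))\log q_{j - 1}, \qquad -\log(M_j\delta_j) = \kappa\log q_{j - 1} + O(1),
\]
and \eqref{4.1} shows that $\bigcap_j \mathbf E_j$ has Hausdorff dimension at least $1/\kappa$. By ii), for each $c$ in this subset of $\mathbf E_0$, the set $\mathcal S_c$ contains sets $\{ n + s_0d, \dots, n + s_3d \}$ with $d$ arbitrarily large. Theorem \ref{th1} is proved.

\section{Proof of Theorem \ref{th2}}
\label{s5}

Let $c > 2$, and put $\gamma = 1/c$ and $\varepsilon = (c - 2)/2$. Consider a progression of length $H + 1 \ge 3$ in $\mathcal S_c \cap [1, N]$, written in decreasing order:
\[
  [m_i^c] = n - id \qquad (0 \le i \le H).
\]
Set
\[
  X = n^{\gamma}, \qquad \tau = d/n, \qquad f(z) = X(1 - \tau z)^{\gamma}.
\]
Since $n - Hd \ge 1$, we have $\tau < 1/H$. Also $H < m_0 \le 2X$, so we may assume that $X$ is large in terms of $c$. For $0 \le i \le H/2$ we have $n - id \ge n/2$, and the mean value theorem gives
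\begin{equation}\label{5.1}
  0 \le m_i - f(i) \le \gamma(n/2)^{\gamma - 1} \le X^{1 - c}.
\end{equation}

For $1 \le j \le H/2$, let $D_j$ be the absolute value of the $j$th forward difference of $f$ at $0$, with step $1$. The corresponding difference of the $m_i$ is an integer, so \eqref{5.1} implies that
\begin{equation}\label{5.2}
  \| D_j \| \le 2^jX^{1 - c}.
\end{equation}
For $j \ge 1$ and $0 \le z \le H/2$, we have
\[
  -f^{(j)}(z) = X\tau^j\gamma(1 - \gamma) \cdots (j - 1 - \gamma)(1 - \tau z)^{\gamma - j}.
\]
This function is positive and increasing in $z$, and it is at most $X(2j\tau)^j$. Furthermore, $|f^{(j + 1)}(z)| \ge \frac 12\tau|f^{(j)}(z)|$. From the formula
\[
  D_j = \int_{[0, 1]^j} \big| f^{(j)}(z_1 + \dots + z_j) \big| \, dz_1 \cdots dz_j,
\]
we conclude that
\begin{equation}\label{5.3}
  D_j \le X(2j\tau)^j \quad (1 \le j \le H/2), \qquad D_j \ge \tfrac 12\tau D_{j - 1} \quad (2 \le j \le H/2).
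\end{equation}
As $m_0 - m_1 \ge 1$, it follows from \eqref{5.1} that $D_1 \ge \frac 12$. The first inequality in \eqref{5.3} then gives $\tau \ge (4X)^{-1}$.

Let $J = [\varepsilon\log X] + 1$, and suppose that $H \ge 2e^{2/\varepsilon}J$. Then $J \le H/2$ and $2J\tau \le e^{-2/\varepsilon}$, whence $D_J \le X^{-1} < \frac 12$. Let $j$ be the least index with $D_j < \frac 12$, so that $2 \le j \le J$. By \eqref{5.2} and \eqref{5.3},
\[
  \frac 1{16X} \le \frac {\tau}4 \le D_j = \| D_j \| \le 2^JX^{1 - c} \le 2X^{-1 - \varepsilon},
\]
which is false for large $X$. Therefore $H < 2e^{2/\varepsilon}J \ll_c \log N$, and Theorem \ref{th2} follows.

For completeness, we also verify \eqref{i.2}. Let $1 < c < 2$ and let $N$ be large. Choose a real number $x \in \big[ \frac 14N^{1/c}, \frac 12N^{1/c} \big]$ for which $d = cx^{c - 1}$ is an integer. The function $g(z) = z^c - dz$ satisfies $g'(x) = 0$ and $0 < g''(z) \le 2x^{c - 2}$ for $z \ge x$. On the interval $[x, x + x^{1 - c/2}]$, it is therefore increasing and changes by at most $1$. Hence $[g(z)]$ is constant on a subinterval of length at least $\frac 12x^{1 - c/2}$. As $m$ runs through the integers in that subinterval, the numbers $[m^c] = dm + [g(m)]$ form a progression in $\mathcal S_c \cap [1, N]$ of length $\gg N^{1/c - 1/2}$.

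\end{document}
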